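\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hot}{Hot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Corr}{Corr}

\title{Points, blow ups and weight complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of the theorem of Gillet and Soul\'e which attaches a canonical complex of pure motives to every variety over a field of characteristic zero (\cite{GS}, Theorem 2).

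Write $\bM$ for the category of effective Chow motives with integral coefficients and $\Hot(\bM)$ for its homotopy category of cochain complexes. The theorem provides, for each variety $X$, an object $W(X)$ of $\Hot(\bM)$, the \emph{weight complex}, which behaves like cohomology with compact supports. Its Euler characteristic $[X]\in K_0(\bM)$ is the class of the motive of $X$ when $X$ is smooth and projective, and it satisfies
\begin{equation}\label{scissor}
[X]=[Y]+[X-Y]
\end{equation}
for $Y$ closed in $X$. Serre had asked whether such a class exists.

Our method imitates the construction of derived functors by projective resolutions. We make varieties into an additive category, whose morphisms are combinations of proper maps defined on open subsets. A complex of varieties is called acyclic if it is exact on the points with values in every field. The main step (Theorem 1) says that, modulo the three-term complexes attached to smooth blow ups, every morphism from a smooth projective variety $T$ to an acyclic complex is zero. Indeed, such a morphism is a boundary at the generic point of $T$. By Hironaka's theorem it is then a boundary after some blow ups, and these change $T$ only by varieties of lower dimension. Thus bounded complexes of smooth projective varieties behave like complexes of projectives. We define $W(X)$ as the motive of such a resolution of $X$. Its uniqueness and functoriality are formal, and its exact triangles are checked on points.

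Several proofs are known. The original one uses higher $K$-theory, Gersten complexes and the descent theorem of \cite{G} for hyperenvelopes, and then compares the different hyperenvelopes and compactifications. Guill\'en and Navarro Aznar \cite{GN} showed that Hironaka's theorems and Manin's blow up formula are sufficient geometric input, by means of cubical hyperresolutions and descent categories. Bondarko \cite{Bo} obtains $W(X)$ from Voevodsky's category of mixed motives. Kuijper \cite{Ku} deduces it from equivalences between $\infty$-categories of hypersheaves on three sites, proved by adapting the theory of cd-structures. The class $[X]$, but not the complex, also follows from Bittner's theorem \cite{Bi}, whose proof uses weak factorization. Our geometric input is that of \cite{GN} and \cite{Ku}. The simplification is that no theory of descent is needed: we construct no hyperresolutions, topologies or sheaves, and we never compare two compactifications. Lemma 1 and Theorem 1 take the place of all this.

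Many ingredients are borrowed. The closest work is \cite{Ku}, and our partial maps are the morphisms of Kuijper's category of spans. The induction in Theorem 1 is modelled on Voevodsky's version of the Brown--Gersten argument \cite{Vo2}, in the form given in \cite{Ku}, \S3; Hironaka's theorem plays the same role in \cite{GN}. Linearizing the category of varieties and testing on field-valued points are ideas found in \cite{GS}. Homotopy categories of complexes of varieties are used in \cite{BRS}, \S2, to study the integral weight filtration, and dividing a homotopy category by explicit geometric complexes is the device of \cite{Vo1}. Lemmas 2 and 3 are essentially Manin's \cite{M}, and the dimension count in 2.4 follows \cite{GS}, 2.4. What appears to be new is to run the induction directly on the morphism groups of a Verdier quotient, so that one vanishing statement gives uniqueness, functoriality and descent together. No result of \cite{GS} or of the later proofs is used.

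Section 1 introduces complexes of varieties and proves Theorem 1. Section 2 constructs $W(X)$, proves its properties and identifies it with the complex of \cite{GS} (Theorem 2). Section 3 deduces the answer to Serre's question (Theorem 3).

\section{Complexes of varieties}

\subsection{Conventions}
Fix a field $k$ of characteristic zero. A \emph{variety} is a reduced separated scheme of finite type over $k$, possibly empty or disconnected. (Separatedness is implicit in \cite{GS}, where one starts from a compactification.) Let $\bV$ be the category of smooth projective varieties. As in \cite{GS}, one may take smooth proper varieties instead; the proofs are the same.

If $T\in\bV$ is connected, a \emph{tower} over $T$ is a finite composite $T'\to T$ of blow ups along smooth nowhere dense centers. Each stage of a tower is connected, lies in $\bV$, and has the same function field as $T$. We shall use the following classical theorems.
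\begin{itemize}
\item[(N)] Every variety is open in a proper variety (Nagata, see \cite{C}).
\item[(H1)] Every smooth quasi-projective variety is a dense open subset of a smooth projective variety \cite{H}.
\item[(H2)] A rational map from a connected $T\in\bV$ to a proper variety becomes a morphism on some tower over $T$ (\cite{H}, see also \cite{Ko}, Chapter 3).
\end{itemize}
The last statement is the usual consequence of principalization: Chow's lemma reduces it to a projective target, and one then makes the base ideal of a linear system invertible.

Apart from these, we need some basic facts on Chow groups, recalled in 1.4, and the formalism of Verdier quotients (\cite{V}, Chapter II, \S2). If $\bB$ is a full triangulated subcategory of a triangulated category $\bK$, the quotient $\bK/\bB$ has the same objects as $\bK$, and
\begin{equation}\label{fractions}
\Hom_{\bK/\bB}(A,C)=\varinjlim\Hom_{\bK}(A,C'),
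\end{equation}
the limit being taken over the maps $C\to C'$ whose cone is isomorphic to an object of $\bB$. Exact or homological functors vanishing on $\bB$ factor through $\bK/\bB$. If $\bB\subset\bS\subset\bK$ are full triangulated subcategories, then $\bS/\bB$ is a full triangulated subcategory of $\bK/\bB$, with quotient $\bK/\bS$.

\subsection{Partial maps}
A \emph{partial map} from $X$ to $Y$ is a pair $(U,f)$, where $U$ is open in $X$ and $f:U\to Y$ is proper. Partial maps compose by the rule $(U',g)\circ(U,f)=(f^{-1}U',gf)$.

Let $\bA$ be the category whose objects are the varieties, and where $\Hom_\bA(X,Y)$ is the abelian group generated by the partial maps, with the relations
\[
(U_1\amalg U_2,f)=(U_1,f|_{U_1})+(U_2,f|_{U_2})
\]
for disjoint open sets $U_1,U_2$. This group is free on the partial maps with nonempty connected domain. Composition respects the relations, and $\bA$ is additive, with disjoint union as direct sum. The product of varieties and of partial maps is a biadditive functor $\bA\times\bA\to\bA$.

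For a field $F$ containing $k$, let $\Z X(F)$ be the free abelian group on $X(F)$. This is an additive functor of $X\in\bA$: a partial map $(U,f)$ sends a point $x$ to $f(x)$ if $x\in U(F)$, and to $0$ otherwise.

\begin{lemma}
Let $T\in\bV$ be connected, with function field $F$ and generic point $\eta\in T(F)$, and let $X$ be any variety.
\begin{itemize}
\item[i)] The map $\Hom_\bA(T,X)\to\Z X(F)$, $u\mapsto u(\eta)$, is injective.
\item[ii)] Every element of $\Z X(F)$ equals $h(\eta)$ for some tower $T'\to T$ and some $h\in\Hom_\bA(T',X)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The map sends basis elements to basis elements, so we must show that a partial map $(U,f)$ with $U\neq\emptyset$ is determined by $f(\eta)$. The graph $U\to T\times X$ is an immersion, and it is proper because $f$ is proper and $T$ is separated. Hence it identifies $U$ with the reduced closure of the point $(\eta,f(\eta))$. This closure determines $U$ and $f$.

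ii) Let the element be $\sum_{i=1}^r n_ix_i$, and choose a proper variety $\overline X$ containing $X$ as an open subset. The points $x_i$ define a rational map from $T$ to $\overline X^{\,r}$. By (H2) they extend to morphisms $f_i:T'\to\overline X$ on one tower. These are proper, so we may take $h=\sum n_i\,(f_i^{-1}X,f_i)$.
\end{proof}

\subsection{A vanishing theorem}
By a \emph{complex} we mean a chain complex $C$ in $\bA$ with $C_n=0$ for $n\ll0$. A variety is viewed as a complex in degree zero. We call $C$ \emph{smooth} if all $C_n$ lie in $\bV$, and \emph{acyclic} if the complex of groups $\Z C(F)$ is exact for every field $F\supset k$. A \emph{quasi-isomorphism} is a chain map with acyclic cone.

Let $\bK$ be the homotopy category of complexes. Let $\bS$, $\bS^b$ and $\bN$ be its full triangulated subcategories of smooth, bounded smooth, and acyclic complexes. We put
\[
\bD=\bK/\bN .
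\]
The functors $C\mapsto H_n(\Z C(F))$ factor through $\bD$, so a complex is zero in $\bD$ exactly when it is acyclic.

Let $T\in\bV$, let $i:Z\to T$ be a smooth closed nowhere dense subvariety, and let $p:T'\to T$ be the blow up along $Z$. Write $j:E\to T'$ for the exceptional divisor and $g:E\to Z$ for its projection. The \emph{blow up complex}
\begin{equation}\label{blowup}
E\xrightarrow{\ (-g,\,j)\ }Z\oplus T'\xrightarrow{\ i+p\ }T
\end{equation}
is the cone of the map $\Cone(g)\to\Cone(p)$ given by $j$ and $i$. It is acyclic, since $p$ maps $T'(F)-E(F)$ bijectively onto $T(F)-Z(F)$. Let $\bB$ be the full subcategory of $\bK$ generated by the blow up complexes under shifts and cones. Then $\bB\subset\bS^b$ and $\bB\subset\bN$.

\begin{theorem}
If $A$ is a bounded smooth complex and $C$ is an acyclic complex, then $\Hom_{\bK/\bB}(A,C)=0$.
\end{theorem}

\begin{proof}
The complexes $A$ for which this holds for all acyclic $C$ are stable under shifts, cones and isomorphisms in $\bK/\bB$. So it suffices to treat the case where $A$ is a connected variety $T\in\bV$. We use induction on $\dim T$.

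Consider a blow up $p:T'\to T$ as in \eqref{blowup}. In $\bK/\bB$ we have $\Cone(p)\simeq\Cone(g)$, and $E$ and $Z$ are empty or of smaller dimension than $T$. By induction there is no nonzero morphism from $\Cone(p)$ to an acyclic complex. Therefore
\begin{equation}\label{injective}
p^*:\Hom_{\bK/\bB}(T,C)\to\Hom_{\bK/\bB}(T',C)
\end{equation}
is injective for every acyclic $C$. By composition, the same holds when $p$ is any tower.

Now take a morphism $T\to C$ in $\bK/\bB$. By \eqref{fractions} it is represented by a chain map $u:T\to C'$, where $C'$ is again acyclic since $\bB\subset\bN$. We must show that $u$ vanishes in $\bK/\bB$.

The chain map $u$ is an element of $\Hom_\bA(T,C'_0)$ with $\partial u=0$. Let $F=k(T)$. As $\Z C'(F)$ is exact, $u(\eta)=\partial b$ for some $b\in\Z C'_1(F)$. By Lemma 1 ii) there are a tower $p:T'\to T$ and a morphism $h:T'\to C'_1$ with $h(\eta)=b$. By Lemma 1 i), applied to $T'$, we have $up=\partial h$. Thus $up$ is homotopic to zero, and $u=0$ in $\bK/\bB$ by the injectivity of \eqref{injective}.
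\end{proof}

\begin{corollary}
If $A$ is a bounded smooth complex and $C$ is any complex, the map
\[
\Hom_{\bK/\bB}(A,C)\to\Hom_\bD(A,C)
\]
is bijective. In particular the exact functor $\bS^b/\bB\to\bD$ is fully faithful.
\end{corollary}

\begin{proof}
The category $\bD$ is the quotient of $\bK/\bB$ by the acyclic complexes. If $C\to C'$ is a morphism in $\bK/\bB$ with acyclic cone, Theorem 1 shows that it induces a bijection on $\Hom_{\bK/\bB}(A,-)$. So the limit \eqref{fractions} for this quotient is constant.
\end{proof}

\subsection{Motives}
Let $M$ be the usual contravariant functor from $\bV$ to $\bM$. For $V,X\in\bV$ put $\Corr(V,X)=\Hom_\bM(M(X),M(V))$. If $V$ is connected, this is the Chow group $CH_{\dim V}(V\times X)$, and a morphism $f:X\to Y$ acts on it by $(1\times f)_*$ (\cite{F}, Proposition 16.1.1).

A partial map between objects of $\bV$ has a proper domain, so it is just a morphism defined on a union of connected components. Hence $M$ extends additively to the morphisms of $\bA$ between objects of $\bV$. Setting $M(C)^n=M(C_n)$, we obtain a contravariant exact functor $M:\bS\to\Hot(\bM)$. We fix the signs identifying $M(\Cone(u))$ with $\Cone(M(u))[-1]$ once and for all.

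\begin{lemma}
Let $C$ be a smooth complex. If $\Corr(V,C)$ is exact for every connected $V\in\bV$, then $M(C)$ is contractible.
\end{lemma}

\begin{proof}
By additivity $\Corr(V,C)$ is exact for all $V\in\bV$. We construct $h_n\in\Corr(C_n,C_{n+1})$ with $\partial h_n+h_{n-1}\partial=1$, starting from $h_n=0$ for $n\ll0$. The identity in degree $n-1$ gives $\partial(1-h_{n-1}\partial)=h_{n-2}\partial\partial=0$. So $1-h_{n-1}\partial$ is a cycle in $\Corr(C_n,C)$, hence a boundary $\partial h_n$.
\end{proof}

\begin{lemma}
The motive of a blow up complex is contractible.
\end{lemma}

\begin{proof}
The product of \eqref{blowup} with $V\in\bV$ is again a blow up complex. By Lemma 2 it is therefore enough to show that
\[
0\to CH_q(E)\to CH_q(Z)\oplus CH_q(T')\to CH_q(T)\to0
\]
is exact for every blow up complex and every $q$.

The group $CH_q(X)$ is the cokernel of the divisor map
\[
\bigoplus_{\dim\overline{\{x\}}=q+1}k(x)^\times\ \longrightarrow\bigoplus_{\dim\overline{\{x\}}=q}\Z ,
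\]
which commutes with proper push-forward (\cite{F}, Proposition 1.4). Both sums turn \eqref{blowup} into a short exact sequence, because $T'-E\simeq T-Z$. The snake lemma gives exactness in the middle and on the right.

Suppose that $a\in CH_q(E)$ satisfies $g_*a=0$ and $j_*a=0$. Put $\xi=c_1(\mathcal O_E(1))$. The normal bundle of $E$ is $\mathcal O_E(-1)$, so $\xi a=-j^*j_*a=0$ (\cite{F}, Proposition 2.6). Over a component of $Z$ of codimension $c$, the projective bundle theorem says that each class is uniquely of the form $a=\sum_{m=0}^{c-1}\xi^mg^*a_m$, and that $g_*a=a_{c-1}$ (\cite{F}, Proposition 3.1 and Theorem 3.3). Thus $a_{c-1}=0$, and the uniqueness applied to $\xi a=0$ shows that the other $a_m$ vanish too.
\end{proof}

By Lemma 3, $M$ induces a contravariant exact functor
\[
M:\bS/\bB\to\Hot(\bM).
\]
The next statement is needed only to handle unbounded resolutions, such as those of \cite{GS}.

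\begin{proposition}
The motive of an acyclic smooth complex $C$ is contractible.
\end{proposition}

\begin{proof}
Let $C_{\le n}$ be the subcomplex formed by the terms of degree at most $n$. It is bounded, so by Theorem 1 the inclusion $C_{\le n}\to C$ is zero in $\bK/\bB$, hence in its full subcategory $\bS/\bB$. The induced map of motives is then homotopic to zero. So $\Corr(V,C_{\le n})\to\Corr(V,C)$ is zero on homology for each $V\in\bV$. But it is surjective on $H_n$. Since $n$ is arbitrary, $\Corr(V,C)$ is exact, and Lemma 2 applies.
\end{proof}

\section{The weight complex}

\subsection{}
A \emph{resolution} of a complex $C$, in particular of a variety, is a smooth complex $A$ together with an isomorphism $A\simeq C$ in $\bD$.

The definition of the weight complex in \cite{GS} is the following. One chooses a proper variety $\overline X$ containing $X$ as an open subset, with complement $j:Y\to\overline X$. One also chooses a map $\tilde\jmath:\tilde Y_\bullet\to\tilde X_\bullet$ of simplicial objects of $\bV$, lying over $j$, such that the augmentations $\tilde Y_\bullet\to Y$ and $\tilde X_\bullet\to\overline X$ are \emph{hyperenvelopes}. This means that they induce trivial Kan fibrations on $F$-points for every field $F$. A simplicial object is viewed as a complex by taking the alternating sum of its faces, and one sets $S(\tilde\jmath)=\Cone(\tilde\jmath^{\,*})[-1]=M(\Cone(\tilde\jmath))$.

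\begin{theorem}
Every variety $X$ has a bounded resolution. The motives of all resolutions of $X$, bounded or not, are canonically isomorphic in $\Hot(\bM)$ to one complex $W(X)$. Each $S(\tilde\jmath)$ is the motive of a resolution of $X$, so it is canonically isomorphic to $W(X)$. Moreover:
\begin{itemize}
\item[i)] If $d=\dim X$, then $W(X)$ is isomorphic to a complex
\[
M(X_0)\to M(X_1)\to\cdots\to M(X_d)
\]
in degrees $0,\dots,d$, with $X_i\in\bV$ and $\dim X_i\le d-i$.
\item[ii)] $W$ is a contravariant functor $f\mapsto f^*$ for proper maps and a covariant functor $i\mapsto i_*$ for open immersions.
\item[iii)] For an open immersion $i:U\to X$ with closed complement $f:Y\to X$ there is a canonical exact triangle
\[
W(U)\xrightarrow{i_*}W(X)\xrightarrow{f^*}W(Y)\to W(U)[1].
\]
\item[iv)] A closed covering $X=Y\cup Z$ and an open covering $X=U\cup V$ give canonical exact triangles
\begin{gather*}
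W(X)\to W(Y)\oplus W(Z)\to W(Y\cap Z)\to W(X)[1],\\
W(U\cap V)\to W(U)\oplus W(V)\to W(X)\to W(U\cap V)[1].
\end{gather*}
\item[v)] For any two varieties, $W(X\times Y)\simeq W(X)\otimes W(Y)$.
\end{itemize}
\end{theorem}

The proof occupies 2.2 to 2.6.

\subsection{}
Let $\bD_0\subset\bD$ be the full subcategory of complexes having a bounded resolution. By Corollary 1 it is triangulated and $\bS^b/\bB\to\bD_0$ is an equivalence. Composing an inverse equivalence with $M$ gives a contravariant exact functor
\[
W:\bD_0\to\Hot(\bM).
\]
Explicitly, choose a bounded resolution $A_C$ of each $C\in\bD_0$ and put $W(C)=M(A_C)$. A morphism $u:C\to C'$ lifts uniquely to $A_u:A_C\to A_{C'}$ in $\bS^b/\bB$, and $W(u)=M(A_u)$.

Let $R$ be any resolution of $C\in\bD_0$. By Corollary 1 the isomorphism $A_C\simeq C\simeq R$ in $\bD$ lifts to a unique morphism $s_R:A_C\to R$ in $\bS/\bB$. Its cone is a smooth complex which is zero in $\bD$, hence acyclic. By Proposition 1,
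\begin{equation}\label{canonical}
M(s_R):M(R)\to W(C)
\end{equation}
is an isomorphism. This is the canonical isomorphism of the theorem. For instance $W(X)=M(X)$ when $X\in\bV$.

These isomorphisms are natural. Suppose that a morphism $\varphi:R\to R'$ in $\bS/\bB$, between resolutions of $C$ and $C'$, induces $u:C\to C'$ in $\bD$. Then $\varphi s_R=s_{R'}A_u$ by Corollary 1, so \eqref{canonical} identifies $M(\varphi)$ with $W(u)$.

\subsection{}
Call a sequence $X'\xrightarrow{u}X\xrightarrow{v}X''$ in $\bA$ \emph{exact} if $vu=0$ and
\[
0\to\Z X'(F)\to\Z X(F)\to\Z X''(F)\to0
\]
is exact for every $F$. Then $v$ defines a quasi-isomorphism $\Cone(u)\to X''$, hence a canonical exact triangle $X'\to X\to X''\to X'[1]$ in $\bD$. If two of the three varieties lie in $\bD_0$, so does the third, and we get a canonical exact triangle
\begin{equation}\label{triangle}
W(X'')\to W(X)\to W(X')\to W(X'')[1].
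\end{equation}

A proper map $f:X\to X'$ is a morphism $(X,f)$ from $X$ to $X'$ in $\bA$. An open immersion $i:U\to X$ gives the morphism $(i(U),i^{-1})$ from $X$ to $U$, which we call restriction. Both constructions respect composition. With the notation of iii) and iv), the sequences
\begin{gather}
Y\to X\to U,\label{loc}\\
Y\cap Z\to Y\oplus Z\to X,\label{closed}\\
X\to U\oplus V\to U\cap V\label{open}
\end{gather}
are exact. Here the maps are closed immersions and restrictions, and the second map in \eqref{closed} and \eqref{open} is a difference. Exactness only expresses that $X(F)$ is the disjoint union of $Y(F)$ and $U(F)$ in the first case, and the union of two subsets with the indicated intersection in the other two.

Applying $W$ therefore proves ii), iii) and iv), as soon as we know that all varieties lie in $\bD_0$.

\subsection{}
We show by induction on $d$ that a variety $X$ of dimension at most $d$ lies in $\bD_0$, and that $W(X)$ has the form described in i). For $d=-1$ the variety is empty and there is nothing to prove.

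Choose a smooth quasi-projective dense open subset $U\subset X$. By (H1), $U$ is dense and open in some $\overline U\in\bV$. The varieties $Y=X-U$ and $Z=\overline U-U$ have dimension at most $d-1$, so they lie in $\bD_0$. The exact sequences $Z\to\overline U\to U$ and $Y\to X\to U$ show first that $U$, and then that $X$, lies in $\bD_0$. By \eqref{triangle},
\begin{align*}
W(U)&\simeq\Cone\bigl(M(\overline U)\to W(Z)\bigr)[-1],\\
W(X)&\simeq\Cone\bigl(W(Y)[-1]\to W(U)\bigr).
\end{align*}
Represent $W(Y)$ and $W(Z)$ by the complexes with terms $M(Y_i)$ and $M(Z_i)$ given by the induction hypothesis, and put $Y_d=\emptyset$. Morphisms in $\Hot(\bM)$ are represented by chain maps. So $W(X)$ is isomorphic to a complex with terms $M(X_i)$, where
\[
X_0=Y_0\amalg\overline U,\qquad X_i=Y_i\amalg Z_{i-1}\quad(1\le i\le d).
\]
These varieties satisfy $\dim X_i\le d-i$. This proves the existence of bounded resolutions and i), and completes the proof of ii), iii) and iv).

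\subsection{}
For two complexes $C$ and $C'$, let $C\times C'$ be the total complex of the varieties $C_m\times C'_n$. Then
\[
\Z(C\times C')(F)=\Z C(F)\otimes\Z C'(F).
\]
These are complexes of free abelian groups, so $C\times C'$ is acyclic if one factor is. Hence the product descends to $\bD$ in each variable. If $A$ and $A'$ are bounded resolutions of $X$ and $Y$, it follows that $A\times A'$ is a resolution of $X\times Y$. Its motive is $M(A)\otimes M(A')$, which proves v).

\subsection{}
Finally, take $j$ and $\tilde\jmath$ as in 2.1. A trivial Kan fibration induces an isomorphism on integral homology. So the augmentations $\tilde Y_\bullet\to Y$ and $\tilde X_\bullet\to\overline X$ are quasi-isomorphisms. Using \eqref{loc} for $X\subset\overline X$, we get quasi-isomorphisms
\[
\Cone(\tilde\jmath)\to\Cone(j)\to X .
\]
Thus $\Cone(\tilde\jmath)$ is a resolution of $X$, with motive $S(\tilde\jmath)$. This ends the proof of Theorem 2. \qed

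\smallskip
In \cite{GS} the comparison isomorphisms and the maps $f^*$ and $i_*$ are built from maps of hyperenvelopes compatible with the augmentations. By the naturality in 2.2 they agree with ours. Note also that all our complexes consist of motives of varieties, so Theorem 2 holds before images of projectors are adjoined.

\section{Virtual motives}

Let $K_0(\bM)$ be the Grothendieck group of $\bM$ with respect to direct sums.

\begin{theorem}
There is a unique way to assign to each isomorphism class of varieties $X$ an element $[X]\in K_0(\bM)$ so that $[X]=[M(X)]$ for $X\in\bV$ and \eqref{scissor} holds for every closed subvariety $Y\subset X$. It satisfies $[X\times Y]=[X]\cdot[Y]$.
\end{theorem}

\begin{proof}
For a bounded complex $P$ in $\bM$ put $\chi(P)=\sum(-1)^n[P^n]$. If $h$ is a contracting homotopy of $P$, then $(\partial+h)^2=1+h^2$ is invertible, since $h$ is nilpotent. So $\partial+h$ is an isomorphism from the even part of $P$ to its odd part, and $\chi(P)=0$. We also have $\chi(\Cone(P\to P'))=\chi(P')-\chi(P)$. Hence $\chi$ is invariant under homotopy equivalence and additive on exact triangles.

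Set $[X]=\chi(W(X))$. The stated properties follow from $W(X)=M(X)$ for $X\in\bV$ and from Theorem 2 iii) and v). With the notation of 2.4, any such assignment satisfies $[X]=[Y]+[M(\overline U)]-[Z]$, which gives uniqueness by induction on the dimension.
\end{proof}

\end{document}
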